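# EXACT MAXIMUM LIKELIHOOD FOR COMMON EIGENVECTORS BY CONVEX OPTIMIZATION

Claude

*Autonomous unpublished manuscript*

The maximum likelihood estimator (MLE) of the common eigenvectors of $k$ symmetric $p\times p$ matrices is defined by a nonconvex problem on the orthogonal group. We study it for fixed $k$ and arbitrary $p$ in two models: means of Gaussian symmetric matrices, and common principal components with bounded spectra and comparable sample sizes. Adding the nuclear norms of the commutators to the negative log-likelihood, with explicit weights, gives a strongly convex function. We prove that its minimizer is exactly the global MLE, with high probability, whenever an explicit functional $\kappa$ of the Fisher information is below a constant. Every estimated eigenvector then has the efficient first-order expansion, with relative error $O(\kappa)$. Conversely, no estimator recovers all the eigenvectors consistently unless $\kappa\to0$. Thus, whenever such recovery is possible, the MLE achieves it, is efficient, and can be computed in polynomial time. For Gaussian means we also obtain $\chi^2$ approximations in growing dimension for the associated log-likelihood ratio (LLR) tests.

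**1. Introduction.** Consider $k\ge2$ symmetric matrices with a common basis of eigenvectors,

$$M_a=U\operatorname{diag}(\mu_{1a},\dots,\mu_{pa})U',\qquad a=1,\dots,k.\tag{1}$$

The orthogonal matrix $U=(u_1,\dots,u_p)$ and the *joint eigenvalues* $\mu_i=(\mu_{i1},\dots,\mu_{ik})\in\mathbb R^k$ are unknown. Our goal is to compute the MLE and to determine when, and how well, it recovers $U$.

When the $M_a$ are means of Gaussian symmetric matrices, Schwartzman, Mascarenhas and Taylor [21] found closed-form MLEs and LLRs under a range of hypotheses on the eigenstructure. Model (1) with $k=2$ is the case they left to numerical optimization, along with the two tests that depend on it. When the $M_a$ are covariance matrices, (1) is the common principal components model of Flury [9]. In signal processing and numerical analysis both problems are known as joint diagonalization.

There are two difficulties. First, the likelihood is not concave, so a numerical maximizer need not be the MLE. Second, $p$ joint eigenvalues in a bounded region have gaps of order at most $p^{-1/k}$, while the noise from $n$ observations has operator norm of order $\sqrt{p/n}$. Perturbation arguments that compare these two quantities need far more data than the problem requires.

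We resolve both difficulties under one condition. Theorem 4.1 shows that if the quantity $\kappa$ in (5) is below a constant, then a strongly convex program without tuning parameters returns the exact MLE, and each eigenvector is estimated with the accuracy given by the Fisher information. Theorem 5.1 shows that this accuracy cannot be improved and that $\kappa\to0$ is necessary for consistent recovery. No logarithmic factor separates the two conditions, and the configuration of the joint eigenvalues is otherwise arbitrary. Theorem 5.2 treats the two tests left open in [21].

For fixed $p$, the asymptotic theory of common principal components is due to Flury [10], and first-order perturbation of joint diagonalizers to Cardoso [4]. High-dimensional results exist for a different problem, the estimation of a shared low-rank subspace (Agterberg [1]). The standard algorithms for (1) are local (Flury and Gautschi [11], Cardoso and Souloumiac [5]). He and Kressner [14] note that none is known to reach a global optimum, and give a randomized spectral method whose error is within a dimension-dependent factor of the input error. The complex case with $k=2$ is the nearest normal matrix problem (see Noferini and Poloni [18]). Our multiplier form of the likelihood equations extends the one found there by Gabriel [12] and Ruhe [20], whose optimality conditions are local (Bierly [3]).

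The closest result on exact convex relaxation is that of Gilman, Burer and Balzano [13]. Their objective corresponds to holding the eigenvalues fixed, and their relaxation is exact in a neighborhood, of unspecified size, of a nondegenerate commuting tuple. Cifuentes et al. [6] give a general theory of such small-noise exactness. Exactness near a statistical threshold is known for phase synchronization (Bandeira, Boumal and Singer [2], Zhong and Boumal [23]). We know of no earlier result of that kind for (1).

The combination of squared norms with the nuclear norm of a commutator comes from Nagaoka's bound in quantum estimation [17], which Conlon et al. [7] wrote as a semidefinite program. Our analysis separates fluctuation from bias, as Koltchinskii and Lounici [15] did for one matrix. We control fluctuations by the Maurey–Pisier inequality [19] and a theorem of Latała, van Handel and Youssef [16]. We control the bias by symmetry, which avoids any perturbation series. The lower bound adapts the equivariant van Trees argument of Wahl [22].

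Section 2 describes the models and the convex program. Section 3 develops a framework common to both models. Section 4 proves the main theorem, and Section 5 gives the lower bounds and the tests.

## 2. Common eigenvectors: overview.

Let $\mathbb S$ be the space of $k$-tuples of symmetric $p\times p$ matrices, $p\ge2$. For $X\in\mathbb S$, write $X_{ij}\in\mathbb R^k$ for the vector of $(i,j)$ entries, and $X^V=(V'X_aV)_a$ for orthogonal $V$. The Frobenius, operator and nuclear norms are $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$. The Euclidean norm of a vector is $|\cdot|$. A tuple has the form (1) exactly when all commutators $[M_a,M_b]$ vanish.

2.1. *The two models.* In each model the samples are independent, and the MLE minimizes a loss $\ell(X)=\sum_a\ell_a(X_a)$ over commuting tuples.

(I) *Means.* Sample $a$ consists of $n_a$ draws from the orthogonally invariant law $N_{pp}(M_a,\sigma^2,\tau)$ of [21]. Its density at $M_a+Z$ is proportional to $\exp\{-[\operatorname{tr}Z^2-\tau(\operatorname{tr}Z)^2]/2\sigma^2\}$, where $\tau<1/p$. The MLE does not depend on $\tau$ (see Section 3.2). With $\bar Y_a$ the sample mean, put

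$$\ell_a(X_a)=\frac{n_a}{2\sigma^2}\|\bar Y_a-X_a\|^2,\qquad m_a=\frac{n_a}{\sigma^2},\qquad \mathcal D=\mathbb S.$$

(II) *Covariances.* Sample $a$ consists of $n_a\ge p$ draws from $N_p(0,M_a)$, with sample covariance $S_a$. We assume $B^{-1}\le\mu_{ia}\le B$ and $n_a\le Bn_b$ for all $i,a,b$, where $B$ need not be known. The variable $X_a$ now stands for $M_a^{-1}$. Put

$$\ell_a(X_a)=\frac{n_a}2\{\operatorname{tr}(S_aX_a)-\log\det X_a\},\qquad m_a=\frac{n_a}2\lambda_{\min}(S_a)^2,$$

and $\mathcal D=\{X:0\prec X_a\preceq I/\lambda_{\min}(S_a)\text{ for all }a\}$. For given eigenvectors $u_i$, the unique optimal eigenvalues are $1/(u_i'S_au_i)$. Hence restricting to $\mathcal D$ does not change the MLE.

In both models $\ell_a(X_a)-m_a\|X_a\|^2/2$ is convex on $\mathcal D$. Throughout, $c$ and $C$ denote positive constants that depend only on $k$, and on $B$ in model (II).

2.2. *The convex program.* The estimator is the solution of

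$$\min_{X\in\mathcal D}\ \ell(X)+\sum_{a<b}\gamma_{ab}\,\big\|[X_a,X_b]\big\|_*,\qquad \gamma_{ab}=\frac{\sqrt{m_am_b}}{2k}.\tag{2}$$

For the two-sample problem of [21] it reads

$$\min_{X_1,X_2}\ n_1\|\bar Y_1-X_1\|^2+n_2\|\bar Y_2-X_2\|^2+\tfrac12\sqrt{n_1n_2}\,\|X_1X_2-X_2X_1\|_*.\tag{3}$$

The penalty is not convex, but the whole objective is strongly convex (Lemma 3.1). Its subgradients come from singular value decompositions, so (2) can be solved to any prescribed accuracy in polynomial time, for example by the ellipsoid method. The penalty vanishes on commuting tuples. Therefore the solution is the MLE whenever it commutes, which can be checked from the output.

2.3. *Information.* Let $g_{ij}$ be the score for the rotation of $U$ with $\dot u_i=u_j$ and $\dot u_j=-u_i$. Its variance in the two models is, respectively,

$$J_{ij}=\frac2{\sigma^2}\sum_an_a(\mu_{ia}-\mu_{ja})^2,\qquad J_{ij}=\sum_an_a\frac{(\mu_{ia}-\mu_{ja})^2}{\mu_{ia}\mu_{ja}}.\tag{4}$$

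Let $J_{(1)}\le\dots\le J_{(p)}$ be the numbers $\min_{j\ne i}J_{ij}$, $i=1,\dots,p$, in increasing order. Define

$$s_i=\sum_{j\ne i}\frac1{J_{ij}},\qquad \kappa=\max_i\sqrt{s_i}+\max_m\sqrt{\frac{\log(m+1)}{J_{(m)}}}.\tag{5}$$

The number $s_i$ is the Cramér–Rao bound for $u_i$. The second term of $\kappa$ accounts for the largest error among close pairs. Note that $\kappa$ is finite as soon as the vectors $\mu_i$ are distinct. Each individual $M_a$ may have arbitrary, unknown multiplicities.

EXAMPLE 2.1. Let the $\mu_i$ form a regular grid in $[1,2]^k$, with $n_a=n$ and $\sigma=1$. Then $\kappa^2\asymp p\log p/n$ for $k=2$, and $\kappa^2\asymp p/n$ for $k\ge3$. With three populations, a large multiple of $p$ observations therefore suffices to compute the MLE exactly and to estimate all $p$ eigenvectors accurately. The operator norm of the noise then exceeds the gaps by a factor of order $p^{1/3}$. By contrast, in model (I), diagonalizing one linear combination of the $\bar Y_a$ chosen independently of the data requires $n\gg p^2$. This follows from Theorem 5.1(i) with $k=1$.

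**3. General theory for commuting tuples.**

3.1. *A certificate of optimality.* A *multiplier* is a family $H=(H_{ab})$ of antisymmetric $p\times p$ matrices with $H_{ba}=-H_{ab}$. It defines a quadratic form and its gradient,

$$q_H(X)=\sum_{a<b}\operatorname{tr}(H_{ab}[X_a,X_b]),\qquad \mathcal K_HX=\nabla q_H(X)=\Big(\sum_b[X_b,H_{ab}]\Big)_a.$$

By the Cauchy–Schwarz inequality,

$$|q_H(X)|\le2\sum_{a<b}\|H_{ab}\|_{\rm op}\|X_a\|\,\|X_b\|.\tag{6}$$

LEMMA 3.1. *The objective in (2) is strongly convex. Suppose that a commuting $X\in\mathcal D$ satisfies $\nabla\ell(X)+\mathcal K_HX=0$ for a multiplier with $\|H_{ab}\|_{\rm op}\le\gamma_{ab}$. Then $X$ is both the unique solution of (2) and the unique MLE.*

PROOF. For such multipliers, (6) gives $|q_H(X)|\le\frac{k-1}{2k}\sum_am_a\|X_a\|^2$. Hence $\ell+q_H-\frac1{2k}\sum_am_a\|X_a\|^2$ is convex on $\mathcal D$. The commutators are antisymmetric, so by norm duality the objective is the maximum of $\ell+q_H$ over these multipliers. This proves strong convexity.

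Under the hypothesis, $X$ is the unique minimizer of $\ell+q_H$. This function lies below the objective, and both equal $\ell$ on commuting tuples. □

3.2. *A standard form.* By equivariance we take $U=I$. We rescale both models so that the data are $Y=D+Z$, where $D\in\mathbb S$ is diagonal with entries $d_i\in\mathbb R^k$, and the loss is, up to a constant,

$$\ell_Y(X)=\sum_a\operatorname{tr}\phi_a(X_a)-\langle X,Y\rangle,\qquad L^{-1}\le\phi_a''\le L.$$

Here $1\le L\le C$ and the $\phi_a$ are smooth. Let $f_a$ be the derivative of $\phi_a$, and let $f$ act by $f_a$ on the $a$th component. Put

$$r_{ij}=|d_i-d_j|,\qquad\delta_i=\min_{j\ne i}r_{ij},\qquad\delta=\min_i\delta_i.$$

The noise will have three properties.

(Z1) $Z=\zeta(G)$, where $G$ is a standard Gaussian vector and $\zeta$ is $L$-Lipschitz. Also $\mathbb E|Z_{ii}|\le L$.

(Z2) $OZO$ has the same law as $Z$ for every diagonal sign matrix $O$.

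(Z3) For the permutation matrix $P$ of each transposition $(i\,j)$, there is an exchangeable pair $(Z,\tilde Z)$ with $\|Z-P\tilde ZP\|\le Lr_{ij}$.

*Model (I).* Multiplying the component of each observation along $I$ by $\sqrt{1-p\tau}$ gives the model with $\tau=0$. This preserves commutation, equality of means, eigenvectors and the $J_{ij}$. Both the MLE and the solution of (2) reproduce the traces of the data, and their traceless parts depend only on the traceless parts of the data. So we may assume $\tau=0$.

Now multiply $\bar Y_a$, $M_a$ and $X_a$ by $\sqrt{n_a}/\sigma$. Then $f_a(x)=x$ and $Z$ is standard Gaussian in $\mathbb S$. The three properties hold, with $\tilde Z=PZP$.

*Model (II).* Let $n=\min_an_a$. Since $J_{ij}\le Cn$, we have $p/n\le C\kappa^2$, and we assume that $\kappa$ is small. Write $S_a=M_a^{1/2}W_aM_a^{1/2}$, where $W_a=G_a'G_a/n_a$ and $G_a$ is a standard Gaussian $n_a\times p$ matrix. Let $\bar W_a$ be $W_a$ with its eigenvalues clipped to $[1/2,2]$, and let $\mathcal A$ be the event that $\bar W_a=W_a$ for all $a$.

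The singular values of $G_a$ lie within $\sqrt p+t$ of $\sqrt{n_a}$ with probability at least $1-2e^{-t^2/2}$ [8]. Consequently

$$\mathbb P(\mathcal A^c)+\mathbb E\|\bar W_a-W_a\|_{\rm op}\le Ce^{-cn},\qquad\mathbb E\|\bar W_a-I\|_{\rm op}^2\le Cp/n\le C\kappa^2.\tag{7}$$

Set $D_a=\sqrt{n_a/2}\,M_a$ and $Y_a=D_a^{1/2}\bar W_aD_a^{1/2}$, and multiply $X_a$ by $-\sqrt{n_a/2}$. On $\mathcal A$ the loss has the required form with $f_a(x)=-n_a/(2x)$. The spectrum of $Y_a$ always lies in the interval $\mathcal I_a=\sqrt{n_a/2}\,[1/(2B),2B]$. On $f_a^{-1}(\mathcal I_a)$ the derivative of $f_a$ lies between $1/(4B^2)$ and $4B^2$. To define $\ell_Y$, we keep $f_a$ on this set and extend it smoothly to $\mathbb R$ with derivative in $[1/L,L]$.

A Lipschitz function applied to symmetric matrices is Lipschitz in Frobenius norm with the same constant. Applying the clipped square to $n_a^{-1/2}\left(\begin{smallmatrix}0&G_a'\\G_a&0\end{smallmatrix}\right)$ shows that $G_a\mapsto\sqrt{n_a}\,\bar W_a$ is $4$-Lipschitz. With (7) and $\operatorname{Var}(W_a)_{ii}=2/n_a$, this gives (Z1). The law of $\bar W_a$ is orthogonally invariant, which gives (Z2). For (Z3) take $\tilde Z_a=D_a^{1/2}(P\bar W_aP-I)D_a^{1/2}$. Then

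$$\|Z_a-P\tilde Z_aP\|\le2\|D_a^{1/2}\|_{\rm op}\|PD_a^{1/2}P-D_a^{1/2}\|\le Cr_{ij}.$$

In model (I), let $\mathcal A$ be the whole sample space. In both models, the rescaled weights $\gamma_{ab}$ are at least $1/(2kL)$ on $\mathcal A$. With $\theta_i=f^{-1}(d_i)$, we have

$$J_{ij}=2\langle d_i-d_j,\theta_i-\theta_j\rangle\asymp r_{ij}^2,\qquad g_{ij}=2\langle Z_{ij},\theta_i-\theta_j\rangle\ \text{ on }\mathcal A.\tag{8}$$

In particular, $\delta_i^{-2}\le Cs_i$ and $\delta^{-1}\le C\kappa$.

3.3. *Stationary frames.* For $Y\in\mathbb S$ and orthogonal $V=(v_1,\dots,v_p)$, put

$$\lambda_i=Y^V_{ii},\qquad x_i=f^{-1}(\lambda_i),\qquad w_{ij}=x_i-x_j,\qquad X_a=V\operatorname{diag}(x_{1a},\dots,x_{pa})V'.$$

If the $\lambda_i$ are distinct, define a multiplier $H$ by $H^V_{ii}=0$ and

$$H^V_{ij}=\frac{Y^V_{ij}w_{ij}'-w_{ij}(Y^V_{ij})'}{|w_{ij}|^2},\qquad i\ne j,$$

where $H^V_{ij}$ is the $k\times k$ matrix of $(i,j)$ entries of the $V'H_{ab}V$. Direct calculation gives $(\mathcal K_HX)^V_{ij}=H^V_{ij}w_{ij}$ and

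$$[X_a,H_{bl}]+[X_b,H_{la}]+[X_l,H_{ab}]=0.\tag{9}$$

Put $N_{ij}=\langle Y^V_{ij},w_{ij}\rangle$. In the frame $V$, the tuple $Y-f(X)-\mathcal K_HX$ has zero diagonal and off-diagonal entries $N_{ij}w_{ij}/|w_{ij}|^2$. We call $V$ *stationary* for $Y$ if the $\lambda_i$ are distinct and all $N_{ij}$ vanish. In that case

$$Y=f(X)+\mathcal K_HX.\tag{10}$$

We measure a stationary frame by

$$\alpha=\|V-I\|_{\rm op},\qquad\beta=\max_{i\ne j}\frac{|\lambda_i-\lambda_j-(d_i-d_j)|}{r_{ij}},\qquad\eta=\max_{a,b}\|H_{ab}\|_{\rm op}.$$

The quantity $\beta$ involves only differences, because the shift $\xi_i=\lambda_i-Y_{ii}$ of a single eigenvalue can be much larger than the gaps. Fix $\varepsilon=1/(4kL)$. By (6), $\eta\le\varepsilon$ implies $|q_H(\cdot)|\le\|\cdot\|^2/(4L)$.

LEMMA 3.2. *Let $V$ and $\tilde V$ be stationary for $Y$ and $\tilde Y$, with $\alpha,\eta,\tilde\alpha,\tilde\eta\le\varepsilon$. Then, for each $i$,*

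$$|\tilde v_i-v_i|\,\min_{j\ne i}|w_{ij}|\le C\|\tilde Y-Y\|,\tag{11}$$

$$|\tilde\xi_i-\xi_i|\le C(\alpha+\tilde\alpha+\eta)\|\tilde Y-Y\|.\tag{12}$$

PROOF. Put $\Delta=\tilde X-X$. The function $\ell_Y+q_H-\|\cdot\|^2/(4L)$ is convex, and $X$ minimizes $\ell_Y+q_H$ by (10). Since $q_H$ vanishes at $X$ and $\tilde X$, we get $\ell_Y(\tilde X)\ge\ell_Y(X)+\|\Delta\|^2/(4L)$. Adding the same inequality with the roles reversed gives $\langle\tilde Y-Y,\Delta\rangle\ge\|\Delta\|^2/(2L)$. Hence $\|\Delta\|\le2L\|\tilde Y-Y\|$.

Write $v=v_i$ and $\tilde v=\tilde v_i$, so that $v'\tilde v\ge1/2$. The identity $(\tilde x_{ia}-x_{ia})v'\tilde v=v'\Delta_a\tilde v$ gives $|\tilde x_i-x_i|\le2\|\Delta\|$. The vectors

$$z_a=(X_a-x_{ia}I)\tilde v=(\tilde x_{ia}-x_{ia})\tilde v-\Delta_a\tilde v$$

therefore satisfy $\sum_j|w_{ij}|^2(v_j'\tilde v)^2=\sum_a|z_a|^2\le9\|\Delta\|^2$. This proves (11).

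By (10) and $(f_a(X_a)-\lambda_{ia}I)v=0$,

$$\tilde v'Y_a\tilde v-\lambda_{ia}=(\tilde v-v)'(f_a(X_a)-\lambda_{ia}I)\tilde v+2\sum_bz_b'H_{ab}\tilde v.$$

Since $|(f_a(X_a)-\lambda_{ia}I)\tilde v|\le L|z_a|$, the right side is at most $C(\alpha+\tilde\alpha+\eta)\|\Delta\|$ in absolute value. Finally, $\tilde\lambda_{ia}-\tilde v'Y_a\tilde v=\tilde v'(\tilde Y_a-Y_a)\tilde v$ differs from $(\tilde Y_a-Y_a)_{ii}$ by at most $2\tilde\alpha\|\tilde Y-Y\|$. This proves (12). □

Let $\Omega$ be the set of $Y$ that have a stationary frame with $\max(\alpha,\beta,\eta)<\varepsilon$. By (11) this frame is unique. On $\Omega$ we have $|w_{ij}|\asymp|\lambda_i-\lambda_j|\asymp r_{ij}$. Define

$$\rho(Y)=\max(\alpha,\beta,\eta)\ \text{ on }\Omega,\qquad\rho(Y)=\varepsilon\ \text{ off }\Omega.$$

Note that $\rho(D)=0$.

LEMMA 3.3. *The set $\Omega$ is open, and $V,\lambda,X,H$ are smooth on it. Let dots denote derivatives in a direction $\dot Y$, and put $A=V'\dot V$ and $\dot H^V=V'\dot HV$. Then*

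$$\|\dot X\|^2+\sum_i|\dot\lambda_i|^2+\sum_{i\ne j}r_{ij}^2\big(A_{ij}^2+\|\dot H^V_{ij}\|^2\big)\le C\|\dot Y\|^2,\tag{13}$$

$$\dot v_i=\sum_{j\ne i}\big\langle(\dot Y-\mathcal K_H\dot X)^V_{ij},\hat c_{ij}\big\rangle v_j,\qquad\hat c_{ij}=\frac{w_{ij}}{\langle\lambda_i-\lambda_j,w_{ij}\rangle}.\tag{14}$$

*Moreover, $\rho$ is $(C/\delta)$-Lipschitz on all of $\mathbb S$.*

PROOF. Fix $Y\in\Omega$ and take any direction $(\dot V,\dot Y)$ along which all $\dot N_{ij}$ vanish. Then (10) holds to first order:

$$\dot Y=\tfrac d{dt}f(X)+\mathcal K_H\dot X+\mathcal K_{\dot H}X.\tag{15}$$

Work in the frame $V$. The tuple $\dot X$ has diagonal entries $\dot x_i$ and off-diagonal entries $A_{ji}w_{ij}$. The corresponding entries of $\frac d{dt}f(X)$ are $\dot\lambda_i$ and $A_{ji}(\lambda_i-\lambda_j)$. The last term of (15) has zero diagonal and off-diagonal entries $\dot H^V_{ij}w_{ij}$, which are orthogonal to $w_{ij}$. Pairing (15) with $\dot X$ therefore gives

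$$\langle\dot Y,\dot X\rangle\ge\|\dot X\|^2/L+2q_H(\dot X)\ge\|\dot X\|^2/(2L).$$

This proves the bounds on $\dot X$, $\dot\lambda$ and $A$. In particular, $\dot Y=0$ forces $A=0$. Thus the $p(p-1)/2$ equations $N_{ij}=0$, $i<j$, have an invertible Jacobian in $V$. The implicit function theorem gives openness and smoothness. Pairing the $(i,j)$ entry of (15) with $w_{ij}$ gives (14), since $\dot v_i=\sum_jA_{ji}v_j$.

For an antisymmetric $k\times k$ matrix $\Gamma$ and $w\in\mathbb R^k$,

$$|w|^2\sum_{a<b}\Gamma_{ab}^2=|\Gamma w|^2+\sum_{a<b<l}(w_a\Gamma_{bl}+w_b\Gamma_{la}+w_l\Gamma_{ab})^2.$$

Apply this to $\Gamma=\dot H^V_{ij}$ and $w=w_{ij}$, and sum over $i\ne j$. The first terms on the right sum to $\|\mathcal K_{\dot H}X\|^2$, which is at most $C\|\dot Y\|^2$ by (15). The others sum to at most $C\eta^2\|\dot X\|^2$, by the derivative of (9). This completes (13).

By (13), $\rho$ is locally $(C/\delta)$-Lipschitz on $\Omega$. Suppose that $Y_m\to Y$ and $\rho(Y_m)\le\varepsilon_1<\varepsilon$. Any limit point of the frames has $\beta\le\varepsilon_1$, and so has distinct $\lambda_i$. It is therefore stationary for $Y$, with $\alpha,\beta,\eta\le\varepsilon_1$, and $Y\in\Omega$. Hence $\rho$ tends to $\varepsilon$ at the boundary of $\Omega$ and is continuous on $\mathbb S$. Restricting to line segments gives the global Lipschitz bound. □

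## 4. Exact computation and efficiency of the MLE.

THEOREM 4.1. *In either model, suppose that $\kappa\le c$. There is an event $\mathcal E$ of probability at least $1-e^{-cJ_{(1)}}$ with the following properties.*

(i) *On $\mathcal E$ the MLE is unique, has distinct joint eigenvalues, and equals the solution of the convex program (2).*

(ii) *Its eigenvectors $\hat U=(\hat u_1,\dots,\hat u_p)$ can be ordered and signed so that $\mathbb E[1_{\mathcal E}\|\hat U-U\|_{\rm op}^2]\le C\kappa^2$ and, for every $i$,*

$$\mathbb E\Big[1_{\mathcal E}\Big|\hat u_i-u_i-\sum_{j\ne i}\frac{g_{ij}}{J_{ij}}u_j\Big|^2\Big]\le C\kappa^2s_i.\tag{16}$$

The constants do not depend on $p$, and $J_{(1)}\ge\kappa^{-2}$. The linear term in (16) has second moment exactly $s_i$. Thus the remainder is small relative to the error of each eigenvector, however much these errors differ from one another.

The main step is to show that $Y\in\Omega$ with high probability. Besides Gaussian concentration and the Gaussian Poincaré inequality, we use two published results.

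The first is the Maurey–Pisier inequality ([19], Theorem 2.2). If $\Phi$ is a Lipschitz map into a finite-dimensional normed space, with differential $\partial\Phi$, and $G,\tilde G$ are independent standard Gaussian vectors, then

$$\mathbb E\|\Phi(G)-\mathbb E\Phi(G)\|\le\frac\pi2\,\mathbb E\|\partial\Phi(G)\tilde G\|\tag{17}$$

in the norm of that space.

The second is [16], Theorem 1.1. Let $\Gamma$ be symmetric with independent $N(0,b_{ij}^2)$ entries on and above the diagonal, ordered so that $\max_jb_{ij}$ is nonincreasing in $i$. Then

$$\mathbb E\|\Gamma\|_{\rm op}\le C\max_i\Big(\sum_jb_{ij}^2\Big)^{1/2}+C\max_{i,j}b_{ij}\sqrt{\log i}.\tag{18}$$

LEMMA 4.1. *Let $(\Gamma_{ij})_{i\ne j}$ and $(z_i)$ be centered Gaussian arrays, each with covariance at most the identity. With zeros on the diagonal,*

$$\mathbb E\|(\Gamma_{ij}/r_{ij})\|_{\rm op}\le C\kappa,\qquad\mathbb E\max_i|z_i|/\delta_i\le C\kappa.$$

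PROOF. Adding an independent centered Gaussian array cannot decrease the expectation of a norm. So we may assume that the entries are independent and standard. The first bound is then (18), applied to the symmetric $2p\times2p$ matrix with off-diagonal block $(\Gamma_{ij}/r_{ij})$, together with (8). The second follows from the first, because row $i$ contains an entry with standard deviation $1/\delta_i$. □

PROPOSITION 4.1. *Assume (Z1)–(Z3) and $\kappa\le c$. For every $t\in[0,1]$,*

$$\mathbb E\rho(D+tZ)^2\le C\kappa^2,\qquad\mathbb P\{\rho(D+tZ)>\varepsilon/2\}\le e^{-c\delta^2}.$$

PROOF. The noise $tZ$ satisfies (Z1)–(Z3) with the same $L$. So Steps 1–3, written for $Y=D+Z$, hold for every $t$. Define the cutoff

$$\psi=\min\{1,(3-4\rho/\varepsilon)_+\}.$$

It is $(C/\delta)$-Lipschitz, equals $1$ where $\rho\le\varepsilon/2$, and vanishes where $\rho\ge3\varepsilon/4$. Products with $\psi$ are set to zero off $\Omega$.

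*Step 1: fluctuations.* Let $F$ be one of the three maps

$$V-I,\qquad(F_{ij})_{i\ne j}=\Big(\frac{\lambda_i-\lambda_j-(d_i-d_j)}{r_{ij}}\Big)_{i\ne j},\qquad H,$$

with the norm $\|\cdot\|_\bullet$ that gives $\alpha$, $\beta$ or $\eta$, respectively. Given $G$, the direction $\dot Y=\partial\zeta(G)\tilde G$ is centered Gaussian with covariance at most $L^2I$. By (13), the arrays $(r_{ij}A_{ij})$, $(\dot\lambda_i)$ and $(r_{ij}\dot H^V_{ij})$ are conditionally centered Gaussian with covariance at most $CI$.

Operator norms may be evaluated in the frame $V$, where $A$ and $\dot H^V_{ab}$ have zero diagonal. Also $|\dot F_{ij}|\le|\dot\lambda_i|/\delta_i+|\dot\lambda_j|/\delta_j$. Lemma 4.1 therefore gives $\mathbb E[\|\dot F\|_\bullet\mid G]\le C\kappa$ when $Y\in\Omega$. Differentiating the cutoff contributes at most $C\varepsilon/\delta\le C\kappa$. By (17),

$$\mathbb E\,\psi\|F\|_\bullet\le C\kappa+\|\mathbb E\,\psi F\|_\bullet.\tag{19}$$

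*Step 2: sign changes.* Replacing $Y$ by $OYO$ replaces $V$ by $OVO$ and $H_{ab}$ by $OH_{ab}O$, and preserves $\rho$. By (Z2), $\mathbb E\psi H_{ab}$ and $\mathbb E\psi(V-I)$ are diagonal. The first is also antisymmetric, so it is zero. The second has entries $-\frac12\mathbb E\psi|v_i-e_i|^2$, where $e_i$ is the $i$th coordinate vector. Its norm is thus at most $\frac\varepsilon2\mathbb E\psi\alpha$. From (19),

$$\mathbb E\,\psi(\alpha+\eta)\le C\kappa.\tag{20}$$

*Step 3: transpositions.* Fix $i\ne j$ and take $P,\tilde Z$ from (Z3). Put $\tilde Y=D+\tilde Z$ and $\tilde\psi=\psi(\tilde Y)$. If $\tilde Y\in\Omega$ has frame $\tilde V$, then $P\tilde VP$ is stationary for $P\tilde YP$. It has the same values $\tilde\alpha,\tilde\eta$, and its $i$th shift is $\xi_j(\tilde Y)$. Moreover, $\|P\tilde YP-Y\|\le(\sqrt2+L)r_{ij}$. Exchangeability, (12) and (20) give

$$\big|\mathbb E\,\psi\tilde\psi\{\xi_i(Y)-\xi_j(Y)\}\big|=\big|\mathbb E\,\psi\tilde\psi\{\xi_i(Y)-\xi_j(\tilde Y)\}\big|\le C\kappa r_{ij}.$$

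Now $r_{ij}F_{ij}=\xi_i-\xi_j+Z_{ii}-Z_{jj}$, and $\mathbb E|Z_{ii}-Z_{jj}|\le2L\le C\kappa r_{ij}$. Since $|F_{ij}|\le\varepsilon$ on $\Omega$,

$$|\mathbb E\,\psi F_{ij}|\le|\mathbb E\,\psi\tilde\psi F_{ij}|+\varepsilon\,\mathbb E(1-\tilde\psi)\le C\kappa+\varepsilon\,\mathbb P(\rho>\varepsilon/2).$$

By (19), $\mathbb E\psi\beta$ obeys a bound of the same form. Together with (20), this yields

$$\mathbb E\rho\le\mathbb E\,\psi(\alpha+\beta+\eta)+\varepsilon\,\mathbb E(1-\psi)\le C\kappa+2\varepsilon\,\mathbb P(\rho>\varepsilon/2).\tag{21}$$

*Step 4: continuity.* The function $h(t)=\mathbb E\rho(D+tZ)$ is continuous, and $h(0)=0$. Whenever $h(t)\le\varepsilon/4$, Lemma 3.3 and Gaussian concentration give

$$\mathbb P\{\rho(D+tZ)>\varepsilon/2\}\le e^{-c\delta^2}\le C/\delta\le C\kappa.$$

Then (21) gives $h(t)\le C_0\kappa$, with $C_0$ independent of $t$. If $C_0\kappa<\varepsilon/4$, the function $h$ takes no value in $(C_0\kappa,\varepsilon/4]$. Hence $h\le C_0\kappa$ on $[0,1]$, and the probability bound holds throughout. The Poincaré inequality gives $\operatorname{Var}\rho\le C/\delta^2\le C\kappa^2$, which proves the moment bound. □

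PROOF OF THEOREM 4.1. Let $\mathcal E=\mathcal A\cap\{\rho(Y)\le\varepsilon/2\}$. Its probability is bounded as claimed by Proposition 4.1, (7) and (8), since $J_{(1)}$ is large and, in model (II), at most $Cn$.

(i) On $\mathcal E$ we have (10), with $\|H_{ab}\|_{\rm op}\le\varepsilon\le\gamma_{ab}$. In model (II), $\lambda_{ia}=v_i'Y_av_i$ lies in $\mathcal I_a$, where $f_a$ was not modified. So (10) is the stationarity condition for the true loss. In the original coordinates $X_a$ has eigenvalues $1/(v_i'S_av_i)$, so $X\in\mathcal D$. Lemma 3.1 now proves (i) in both models, with $\hat U=V$.

(ii) The operator norm bound follows from $\alpha\le\rho$. To prove (16), fix $i$ and define the linear map

$$\Lambda\dot Y=\sum_{j\ne i}\langle\dot Y_{ij},c_{ij}\rangle e_j,\qquad c_{ij}=\frac{\theta_i-\theta_j}{\langle d_i-d_j,\theta_i-\theta_j\rangle}.$$

By (8), the remainder in (16) equals $R=v_i-e_i-\Lambda Z$ on $\mathcal E$.

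We first compare $\Lambda$ with the differential (14). On $\Omega$ put $\omega=\max_{j\ne i}r_{ij}|\hat c_{ij}-c_{ij}|$. In model (I), $\omega\le C\beta$. In model (II), the $a$th coordinate of $w_{ij}$ is

$$(\lambda_{ia}-\lambda_{ja})\frac{n_a}{2\lambda_{ia}\lambda_{ja}},$$

and that of $\theta_i-\theta_j$ is the same expression with $d$ in place of $\lambda$. For every $j$ we have $|\lambda_{ja}-d_{ja}|\le C\sqrt n\,(\alpha+\|\bar W_a-I\|_{\rm op})$. Hence $\omega\le C(\rho+\max_a\|\bar W_a-I\|_{\rm op})$. In both models, therefore, $\mathbb E1_\Omega(\rho+\omega)^2\le C\kappa^2$.

Regard (14) as a linear map of $\dot Y$, with Hilbert–Schmidt norm $\|\cdot\|_{\rm HS}$. Dropping $\mathcal K_H\dot X$ changes it by at most $C\eta\sqrt{s_i}$. Replacing $\hat c_{ij}$ by $c_{ij}$ changes it by at most $C\omega\sqrt{s_i}$. Let $E_a$ be the diagonal matrix whose $j$th entry is the $a$th coordinate of $c_{ij}$, and zero for $j=i$. What remains is $\sum_aVE_aV'\dot Y_av_i$, whereas $\Lambda\dot Y=\sum_aE_a\dot Y_ae_i$. These two maps differ by at most $C\alpha\max_a\|E_a\|\le C\alpha\sqrt{s_i}$. Thus

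$$\|\partial v_i-\Lambda\|_{\rm HS}\le C(\rho+\omega)\sqrt{s_i}\quad\text{on }\Omega.\tag{22}$$

Put $b_i=\mathbb E1_\Omega|v_i-e_i|^2$. By (Z2), $\mathbb E\Lambda Z=0$, so the Poincaré inequality gives $\mathbb E|\Lambda Z|^2\le Cs_i$. Again by (Z2),

$$\mathbb E\psi R=-\tfrac12\big(\mathbb E\psi|v_i-e_i|^2\big)e_i,\qquad\text{so}\qquad|\mathbb E\psi R|^2\le b_i\,\mathbb E\rho^2\le C\kappa^2b_i.$$

Apply the Poincaré inequality to $\psi R$ as a function of $G$. By (22),

$$\mathbb E|\psi R|^2\le C\kappa^2b_i+C\kappa^2s_i+C\delta^{-2}\,\mathbb E1_\Omega|R|^2\le C\kappa^2(s_i+b_i).\tag{23}$$

It remains to bound $b_i$. By (11), $|v_i-e_i|$ is $(C/\delta_i)$-Lipschitz on $\Omega$. Extend it to a function $h$ on $\mathbb S$ with the same Lipschitz constant. Then $\operatorname{Var}h(Y)\le C\delta_i^{-2}\le Cs_i$. Since $\mathbb P(\psi=1)\ge1/2$,

$$b_i\le\mathbb Eh^2\le C(\mathbb E\psi^2h^2+\operatorname{Var}h)\le C(\mathbb E|\psi R|^2+s_i).$$

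Insert this in (23). For small $\kappa$ the term $\mathbb E|\psi R|^2$ on the right is absorbed, leaving $\mathbb E|\psi R|^2\le C\kappa^2s_i$. Since $\psi=1$ on $\mathcal E$, (16) follows. □

## 5. Lower bounds and tests.

5.1. *Optimality.* For an orthogonal matrix $\tilde U$, define the loss

$$t_i(\tilde U)=1-\max_l(\tilde u_l'u_i)^2.$$

This is the squared sine of the angle between $u_i$ and the closest column of $\tilde U$. It ignores order and signs.

THEOREM 5.1. *In either model, with $k\ge1$, let $\tilde U$ be any estimator with values in the orthogonal group. It may depend on the true joint eigenvalues.*

(i) *For every $i$, $\ \sup_U\mathbb E\,t_i(\tilde U)\ge s_i/(1+16s_i)$, where the right side is $1/16$ if $s_i=\infty$.*

(ii) *Along any sequence of models, if $\max_it_i(\tilde U)\to0$ in probability uniformly in $U$, then $\kappa\to0$.*

PROOF. (i) Give $U$ the Haar distribution. Let $\partial_j$ denote differentiation along the rotation that defines $g_{ij}$, with the data fixed. Put $a_l=\tilde u_l'u_i$, $b_l=\tilde u_l'u_j$ and $\Psi=\frac14\sum_la_l^4$. Invariance of Haar measure gives

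$$\mathbb E[\partial_j^2\Psi+g_{ij}\,\partial_j\Psi]=0.$$

At a given point, label the columns so that $a_1^2=1-t_i$. Then $b_1^2\le t_i$, and

$$-\partial_j^2\Psi=\sum_la_l^4-3\sum_la_l^2b_l^2\ge(1-2t_i)-6t_i.$$

Since $\sum_la_lb_l=0$, we can write $\partial_j\Psi=u_j'\sum_la_l(a_l^2-a_1^2)\tilde u_l$. Bessel's inequality gives $\sum_{j\ne i}(\partial_j\Psi)^2\le t_i$.

Let $\bar t=\mathbb Et_i$. If some $J_{ij}=0$, then $g_{ij}=0$, and so $\bar t\ge1/8$. Otherwise, sum with weights $1/J_{ij}$ and apply the Cauchy–Schwarz inequality:

$$s_i(1-8\bar t)\le\mathbb E\sum_{j\ne i}\frac{g_{ij}}{J_{ij}}\partial_j\Psi\le\sqrt{s_i\bar t}.$$

Hence either $\bar t\ge1/8$ or $\bar t\ge s_i(1-16\bar t)$. Both imply (i).

(ii) By (i), $\max_is_i\to0$, so $J_{(1)}\to\infty$. Suppose that $\kappa\not\to0$. Then, along a subsequence, there are a fixed $K$ and indices $m$ with $J_{(m)}\le K\log(m+1)$. Necessarily $m\to\infty$. There are at least $m/2$ distinct pairs $\{i,j\}$ with $J_{ij}\le K\log(m+1)$.

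Fix $0<\vartheta\le\pi/8$ with $K\sin^2\vartheta\le1/2$. For each such pair, let $U^{ij}$ be the rotation by $\vartheta$ in the $(i,j)$ coordinate plane. In both models its Kullback–Leibler divergence from $U=I$ is

$$\tfrac12J_{ij}\sin^2\vartheta\le\tfrac14\log(m+1).$$

For two distinct pairs, some axis of one basis makes an angle of at least $\vartheta$ with every axis of the other. So no $\tilde U$ satisfies $\max_lt_l<\sin^2(\vartheta/2)$ for both. By Fano's inequality, this bound fails for some $U^{ij}$ with probability at least

$$1-\frac{\frac14\log(m+1)+\log2}{\log(m/2)}\longrightarrow\frac34,$$

a contradiction. □

COROLLARY 5.1. *Along a sequence of models with $k$ and $B$ fixed, the following are equivalent:*

(a) *Some estimator satisfies $\max_it_i\to0$ in probability, uniformly in $U$.*

(b) *The MLE does so.*

(c) *$\kappa\to0$.*

*In that case the solution of (2) is the MLE with probability tending to one, and*

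$$\sup_U\max_i\mathbb E\,t_i(\hat U)\ \sim\ \max_is_i\ \sim\ \inf_{\tilde U}\sup_U\max_i\mathbb E\,t_i(\tilde U).$$

PROOF. Theorem 5.1(ii) shows that (a) implies (c), Theorem 4.1 that (c) implies (b), and (b) trivially implies (a). By (16), $\mathbb Et_i(\hat U)\le(1+C\kappa)s_i+e^{-cJ_{(1)}}$. The last term is negligible compared with $\max_is_i\ge1/J_{(1)}$. Theorem 5.1(i) gives the matching lower bound. □

5.2. *Tests.* Consider model (I) with $\sigma$ and $\tau$ known. Let $T$ be the LLR statistic, twice the log of the likelihood ratio, for common eigenvectors against unrestricted means. Let $T_=$ be the statistic for equal means against common eigenvectors. For $k=2$ these are the two-sample tests (S4) and (S3) of [21]. On $\mathcal E$, both are obtained from the optimal value of (2).

THEOREM 5.2. *Let $\nu=(k-1)p(p-1)/2$. If (1) holds and $\kappa\le c$, there is a $\chi^2(\nu)$ variable $\chi$ such that*

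$$\mathbb E\,1_{\mathcal E}|T-\chi|\le C(\kappa p+\kappa^2p^2).$$

*If also $M_1=\dots=M_k$, the same bound holds for $T_=$ and a $\chi^2((k-1)p)$ variable. The Kolmogorov distances to these laws tend to zero if $p\kappa^2\to0$ and $p^{3/2}\kappa^2\to0$, respectively.*

PROOF. Use the standard form, in which $Z$ is standard Gaussian. Let $\Phi(Y)$ be the optimal value of (2) and $\hat X(Y)$ its solution. By strong convexity, $\hat X$ is $k$-Lipschitz and $\nabla\Phi=Y-\hat X=:R$. Also $\|R\|^2\le2\Phi$ and $\Phi(D)=0$. On $\Omega$ we have $2\Phi=T$.

For $Y\in\Omega$, let $Q_Y$ be the orthogonal projection onto the tangent space of the commuting tuples at $X$. This space has codimension $\nu$. An orthonormal basis consists of the tuples

$$v_iv_i'\otimes e_a,\qquad(v_iv_j'+v_jv_i')\otimes\frac{w_{ij}}{\sqrt2\,|w_{ij}|}\quad(i<j),$$

where the second factor lies in $\mathbb R^k$. The last term of (15) is normal to this space, so

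$$\partial\hat X=Q_Y(I+Q_Y\mathcal K_HQ_Y)^{-1}Q_Y.$$

Here $\mathcal K_H$ has norm at most $2k\eta\le1/2$. Each basis element is itself a commuting tuple, so $q_H$ vanishes on it. Hence $\operatorname{tr}(Q_Y\mathcal K_HQ_Y)=0$. Each basis element is also within $C\rho$ of the corresponding one at $D$. With $\Pi=I-Q_D$, these two facts give

$$|\operatorname{tr}\partial R-\nu|\le C\rho^2p^2,\qquad|\operatorname{tr}(\Pi\,\partial R)-\nu|\le2\|\Pi Q_Y\|_{\rm HS}^2\le C\rho^2p^2.$$

Off $\Omega$, both traces are also within $C\rho^2p^2$ of $\nu$ almost everywhere, because $\rho=\varepsilon$ and $R$ is Lipschitz.

Gaussian integration by parts and Proposition 4.1 now yield

$$\mathbb E\,2\Phi(Y)=\int_0^12t\,\mathbb E\operatorname{tr}\partial R(D+tZ)\,dt=\nu+O(\kappa^2p^2),$$

$$\mathbb E\|R-\Pi Z\|^2\le\mathbb E\,2\Phi-2\,\mathbb E\operatorname{tr}(\Pi\,\partial R)+\nu\le C\kappa^2p^2.$$

Take $\chi=\|\Pi Z\|^2$. The gradient of $2\Phi-\chi$ is $2(R-\Pi Z)$, so its variance is at most $C\kappa^2p^2$ by the Poincaré inequality. This proves the first claim.

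If the means are equal, then $T_==T_0-T$, where $T_0$ is the squared distance from $Z$ to the subspace $\{(\sqrt{n_a}M)_a:M=M'\}$. This subspace lies in the range of $Q_D$ and has codimension $(k-1)p$ there. So $T_0-\chi$ has the $\chi^2((k-1)p)$ law, which proves the second claim. The last claim follows because the distribution functions of $\chi^2(m)/\sqrt m$, $m\ge1$, are uniformly equicontinuous. □

**6. Summary and discussion.** For a fixed number of populations, the single quantity $\kappa$ determines whether all the common eigenvectors can be recovered. Throughout the region where they can, the MLE attains the information bound and is the solution of a strongly convex program. In particular, computation imposes no additional requirement on the sample size.

Proposition 4.1 uses only (Z1)–(Z3). Exact computation of the least squares estimator therefore extends to some non-Gaussian noise, such as independent Wigner matrices whose entries are an odd Lipschitz function of normal variables.

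Several questions are not settled here. We have not determined the best threshold constant or its dependence on $k$. Model (II) assumes bounded spectra and comparable sample sizes. When joint eigenvalues are tied, only common eigenspaces are identifiable, and Theorem 4.1 does not apply. Finally, Theorem 5.2 covers only model (I), and we do not claim that its growth conditions are necessary.
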